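\documentclass{amsart}
\usepackage{amsthm, amssymb, amsmath}
\title[String homology by weights]{String homology of spheres and projective spaces, one weight at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HQ{\mathbb{H}}
\def\F{\mathbb{F}}

\begin{document}

\begin{abstract}
We give a short derivation of the mod $2$ string homology of spheres and projective spaces, which was studied by Westerland using string topology operations. Cyclic homology splits the problem into pieces with at most two classes each. The differential between the two classes is decided by asking whether $w$ points on a circle can be symmetric under a half-turn. We also correct the series stated for $KP^{2n}$.
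\end{abstract}
\maketitle

\section{Introduction}

Rotation of loops makes the free loop space $LM$ of a manifold $M$ into an $S^1$-space. The homology $H_*^{S^1}(LM)$ of the Borel construction
$$LM_{hS^1} = LM \times_{S^1} ES^1$$
is the string homology of Chas and Sullivan \cite{cs}. Westerland \cite{we} computed its mod $2$ Poincar\'e series for spheres and projective spaces, and our aim is to obtain these series with less machinery.

The argument of \cite{we} starts from Jones' theorem \cite{jones} and dualizes it using a Frobenius structure. It imports the loop product and the Browder bracket from \cite{dlops}, finds the first differential of Connes' spectral sequence through the cyclic Deligne conjecture, and rules out later differentials by estimating degrees. B\"okstedt and Ottosen \cite{bo} treat $\C P^n$ at every prime by comparing a Morse spectral sequence with a Serre spectral sequence. We keep Jones' theorem, but need no string topology operations and no Morse theory.

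The main point is that all of these manifolds have cohomology $\F_2[x]/(x^N)$, whose Hochschild complex is graded by the total exponent of $x$, the \emph{weight}. Each weight has at most two homology classes, and they lie in adjacent degrees, so the spectral sequence has no room for higher differentials. Weight $w$ is also the chain complex of a space of $w$ points on the circle. Such a configuration can be invariant under a half-turn only when $w$ is even, and this determines the one remaining differential.

Throughout, coefficients are $\F_2$, $K$ is $\R$, $\C$ or $\HQ$, and $d$ is the degree of $x$. Thus $d = \dim_\R K$ for a projective space over $K$.

\begin{theorem} \label{mainthm}
The Poincar\'e series of $H_*^{S^1}(LM; \F_2)$ is as follows.
\begin{enumerate}
\item For $M = S^k$ with $k>1$, it is
$$\frac{1}{1-t^{2(k-1)}} \left( t^{k-1} + \frac{1+t^{2k-1}}{1-t^2} \right).$$

\item For $M = KP^{2n+1}$, with $n>0$ if $K = \R$, put $\rho = d(2n+2)-2$. It is
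$$\frac{1}{1-t^{\rho}} \cdot \frac{1-t^{2d(n+1)}}{1-t^{2d}} \left( t^{d-1} + \frac{1+t^{2d-1}}{1-t^2} \right).$$

\item For $M = KP^{2n}$ with $n>0$, put $\rho = d(2n+1)-2$. It is
$$\frac{1}{1-t^2} + \frac{t^{d-1}}{1-t^{2\rho}} \cdot \frac{1-t^{2dn}}{1-t^{2d}} \left( 1 + t^{\rho+d} + \frac{t^d + t^{\rho}}{1-t} \right).$$
\end{enumerate}
\end{theorem}

Parts (1) and (2) are those of \cite[Theorem 1.1]{we}, with negative exponents cleared. Part (3) corrects the formula in the arXiv version of that paper. In terms of the series
$$\alpha = t^{-d-1} + \frac{t^{2dn-3}}{1-t^2}, \qquad \beta = t^{\rho-1} + \frac{1+t^{2dn-2}+t^{-1}}{1-t^2}$$
used there, our part (3) reads
$$\frac{1}{1-t^2} + \frac{t^{2dn}}{1-t^{2\rho}} \cdot \frac{1-t^{-2dn}}{1-t^{-2d}} \, (\alpha + \beta).$$
The printed formula amounts to the same expression with $\beta/(1-t^{2\rho})$ as its first summand. Its coefficient of $t^{-1}$ is then $1$, so it cannot be the Poincar\'e series of a space.

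The algebra of truncated polynomials has a long history. The statements of Lemmas \ref{hhlemma} and \ref{paritylemma} are known from the Buenos Aires group \cite{bach} and Hesselholt--Madsen \cite[Section 7]{hm}; see Speirs \cite[Section 3]{speirs} for a summary. In that approach Connes' operator is computed from explicit comparison maps between two resolutions. We prove both lemmas here, and replace that computation by a fixed point argument. Its ingredients are familiar: the identification of the fixed points goes back to \cite{bhm, hm}, and Borel's localization theorem \cite{borel} was applied to $L\C P^n$ in \cite{bo}. For spheres, the contributions of the weights agree with those of the summands in the Carlsson--Cohen splitting \cite{carlcoh}.

Section \ref{hcsection} reduces the problem to the negative cyclic homology of $\F_2[x]/(x^N)$, and section \ref{sssection} splits it by weight. In section \ref{seriessection} we add up the weights, using a parity lemma that is proved in section \ref{fixedsection}.

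\section{Negative cyclic homology} \label{hcsection}

From now on $M$ is any connected finite CW complex whose fundamental group is a finite $2$-group, and whose cohomology is
$$A = \F_2[x]/(x^N), \qquad |x| = d, \qquad N \geq 2, \qquad \rho := dN-2 > 0.$$
All the manifolds in Theorem \ref{mainthm} are of this kind.

For a cochain algebra $R$, let $CH(R) = \bigoplus_{q \geq 0} R \otimes (R/\F_2)^{\otimes q}$ be the normalized Hochschild complex, with differential $b$ and Connes' operator $B$ \cite{loday}. A tensor $a_0 \otimes \cdots \otimes a_q$ has \emph{Hochschild degree} $q$ and \emph{topological degree} $\sum |a_i| - q$. Negative cyclic homology $HC^-(R)$ is the homology of
$$\big( CH(R)[[u]], \; b+uB \big),$$
graded by topological degree, with $|u|=2$. It is invariant under quasi-isomorphisms of algebras.

\begin{theorem}[Jones] \label{jonesthm}
$H^*_{S^1}(LM) \cong HC^-(C^*(M))$.
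\end{theorem}

For simply connected spaces of finite type this is the theorem of \cite{jones}, with one step supplied by Ungheretti \cite{ung}. Since we also want $\R P^n$, we recall why a finite $2$-group of fundamental loops causes no trouble.

\begin{proof}
The Hochschild complex of the $E_\infty$-algebra $R = C^*(M)$, with its circle action, is the homotopy colimit in $E_\infty$-algebras of the constant diagram $R$ indexed by $S^1$ (see \cite{msv} or \cite[Section IV.2]{ns}). The space $LM$ is the homotopy limit of the constant diagram $M$. This gives an equivariant map $CH(R) \to C^*(LM)$. Cutting the circle into two arcs identifies it, nonequivariantly, with the Eilenberg--Moore map
$$R \otimes^{L}_{R \otimes R} R \longrightarrow C^*(LM)$$
for the homotopy pullback of the diagonal $M \to M \times M$ along itself.

Dwyer \cite{dwyer} shows that, for spaces of finite type, the Eilenberg--Moore map computes the cohomology of a fibre whenever the fundamental group of the connected base acts nilpotently on each homology group of that fibre. By Mayer--Vietoris, the same then holds for the pullback to any finite complex. Here the fibre $\Omega M$ has finite type, and $\pi_1(M \times M)$ is a finite $2$-group, which acts nilpotently on every $\F_2$-vector space. So our map is a quasi-isomorphism. Now take homotopy fixed points of $S^1$. On the left these compute $HC^-(R)$ \cite{hoyois}, and on the right $H^*_{S^1}(LM)$.
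\end{proof}

The formality we need follows from a standard truncation.

\begin{proposition} \label{formalprop}
The algebra $C^*(M)$ is quasi-isomorphic to $A$. Consequently $H^*_{S^1}(LM) \cong HC^-(A)$.
\end{proposition}

\begin{proof}
Replace $C^*(M)$ by the quasi-isomorphic algebra $C$ of cochains on the singular simplices with all vertices at a base point, so that $C^0 = \F_2$. Put $D = d(N-1)$, and let $V$ be a complement to the cocycles in $C^D$. Then $I = V \oplus C^{>D}$ is a two-sided differential ideal. It is acyclic because $H^*(M)$ vanishes above degree $D$. The $N$th power of a cocycle representing $x$ lies in $I$, so this cocycle defines a map of algebras $A \to C/I$. Both $A \to C/I$ and $C \to C/I$ are quasi-isomorphisms.
\end{proof}

\section{Connes' spectral sequence in a single weight} \label{sssection}

There are no signs in characteristic $2$, so $CH(A)$ is the usual Hochschild complex of the ungraded algebra $A$. Give $x^{a_0} \otimes \cdots \otimes x^{a_q}$ the weight $w = \sum a_i$. Its topological degree is then $dw-q$, which is nonnegative since $q \leq w$. Thus only finitely many powers of $u$ occur in each degree. Since $b$ and $B$ preserve weight,
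\begin{equation} \label{spliteqn}
HC^-(A) = \bigoplus_{w \geq 0} HC^-(w), \qquad HC^-(0) = \F_2[u].
\end{equation}
We write $CH(w)$, $HH(w)$ and $HC(w)$ for the weight $w$ parts of the Hochschild complex, Hochschild homology and ordinary cyclic homology.

\begin{definition}
A weight $w \geq 1$ is \emph{essential} unless $N$ is odd and divides $w$. We put
$$q(w) = \lfloor w/N \rfloor + \lceil w/N \rceil, \qquad \ell(w) = dw - q(w).$$
\end{definition}

\begin{lemma} \label{hhlemma}
Let $w \geq 1$. If $w$ is essential, then $HH(w)$ has a basis of two classes, in Hochschild degrees $q(w)-1$ and $q(w)$. Otherwise $HH(w) = 0$.
\end{lemma}

\begin{proof}
On $A \otimes A = \F_2[x,y]/(x^N, y^N)$, consider multiplication by $x+y$ and by $\nu = \sum_{a=0}^{N-1} x^a y^{N-1-a}$. Their composite is zero and their ranks are $N^2-N$ and $N$. Used alternately, they therefore form a free bimodule resolution of $A$. Tensoring it with $A$ shows that Hochschild homology is computed by
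\begin{equation} \label{periodiceqn}
Ae_0 \xleftarrow{\;0\;} Ae_1 \xleftarrow{\;Nx^{N-1}\;} Ae_2 \xleftarrow{\;0\;} Ae_3 \xleftarrow{\;Nx^{N-1}\;} \cdots,
\end{equation}
where $e_{2i}$ has weight $iN$ and $e_{2i+1}$ has weight $iN+1$. Exactly two monomials $x^j e_q$ have weight $w$, one with $q = 2\lfloor w/N \rfloor$ and one with $q = 2\lceil w/N \rceil - 1$. These two values are $q(w)-1$ and $q(w)$ in some order. The differential joins the two monomials precisely when $N$ is odd and divides $w$.
\end{proof}

Filtering $CH(w)[u]$ by powers of $u$ gives Connes' spectral sequence, with $E_1 = HH(w)[u]$ and $d_1 = uB$. It converges because $CH(w)$ is finite dimensional. In particular, $HC^-(w) = 0$ if $w \geq 1$ is not essential.

\begin{lemma} \label{collapselemma}
Let $w$ be essential.
\begin{enumerate}
\item If $B = 0$ on $HH(w)$, then $HC^-(w) \cong HH(w)[u]$, and $HC(w)$ is infinite dimensional.
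\item If $B \neq 0$ on $HH(w)$, then $HC^-(w)$ and $HC(w)$ are one dimensional, and $HC^-(w)$ lies in topological degree $\ell(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differential $d_r$ raises Hochschild degree by $2r-1$, so it vanishes for $r>1$ by Lemma \ref{hhlemma}. If $B \neq 0$, only the class of Hochschild degree $q(w)$ on the line $u^0$ survives. The same reasoning applies to $CH(w)[u^{\pm 1}]/uCH(w)[u]$, which computes $HC(w)$. There the survivor for $B \neq 0$ is the other class on the line $u^0$.
\end{proof}

\section{A computation of the Poincar\'e series} \label{seriessection}

It remains to decide which case of Lemma \ref{collapselemma} occurs. The answer, to be proved in section \ref{fixedsection}, is the following.

\begin{lemma} \label{paritylemma}
For an essential weight $w$, the operator $B$ vanishes on $HH(w)$ if and only if $w$ is even.
\end{lemma}

\begin{corollary} \label{seriescorollary}
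The Poincar\'e series of $H_*^{S^1}(LM)$ is
$$\frac{1}{1-t^2} + \sum_{w \text{ odd}} t^{\ell(w)} + \frac{1}{1-t} \sum_{w \text{ even}} t^{\ell(w)},$$
where both sums run over the essential weights.
\end{corollary}

\begin{proof}
Use Proposition \ref{formalprop} and (\ref{spliteqn}). By Lemmas \ref{collapselemma} and \ref{paritylemma}, an odd essential weight contributes $t^{\ell(w)}$, and an even one contributes $t^{\ell(w)}(1+t)/(1-t^2)$. Since $\ell(w+N) = \ell(w) + \rho$, the cohomology is finite dimensional in each degree, and homology has the same series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We have $\ell(iN+j) = i\rho + dj - 1$ for $0<j<N$.

Suppose first that $N = 2n+2$, and put $S = \sum_{k=0}^{n} t^{2dk}$. Every positive weight is essential. The odd weights $iN+2k+1$ contribute $t^{d-1}S/(1-t^\rho)$. The differential in (\ref{periodiceqn}) is zero, and the monomials of even weight, including weight zero, are
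$$x^{2k}e_{2i} \quad \text{and} \quad x^{2k+1}e_{2i+1} \qquad (0 \leq k \leq n, \; i \geq 0).$$
Their topological degrees are $i\rho + 2dk$ and $i\rho + 2dk + 2d-1$, and each generates a copy of $\F_2[u]$. The total is
$$\frac{S}{1-t^\rho} \left( t^{d-1} + \frac{1+t^{2d-1}}{1-t^2} \right).$$
This is part (2). Taking $n=0$ and $d = \dim M$ gives part (1).

Now suppose that $N = 2n+1$, and put $S = \sum_{k=0}^{n-1} t^{2dk}$. The essential weights are $iN+j$ with $i \geq 0$ and $1 \leq j \leq 2n$, and such a weight has the parity of $i+j$. For fixed $i$, the sum of $t^{\ell(iN+j)}$ is $t^{i\rho+d-1}S$ over odd $j$, and $t^{i\rho+2d-1}S$ over even $j$. Hence
$$\sum_{w \text{ odd}} t^{\ell(w)} = \frac{t^{d-1}S \, (1+t^{\rho+d})}{1-t^{2\rho}}, \qquad \sum_{w \text{ even}} t^{\ell(w)} = \frac{t^{d-1}S \, (t^d+t^{\rho})}{1-t^{2\rho}}.$$
Substituting in Corollary \ref{seriescorollary} gives part (3).
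\end{proof}

\section{Fixed points of the half-turn} \label{fixedsection}

For $w \geq 1$, regard the symmetric power $SP^w(S^1)$ as the space of multisets of $w$ points on the circle. Form $Z_w$ by adding a base point and identifying with it every multiset in which some point has multiplicity at least $N$. The circle acts on $Z_w$ by rotation.

This space is the weight $w$ part of the cyclic bar construction used in \cite{hm}. Indeed, $S^1$ is the realization of the cyclic set that has $q+1$ cyclically permuted simplices in degree $q$, and realization commutes with finite products and colimits. So $Z_w$ is the realization of a pointed cyclic set whose $q$-simplices, apart from the base point, are the lists of multiplicities
$$(a_0, \ldots, a_q), \qquad 0 \leq a_i < N, \qquad \textstyle\sum a_i = w.$$
Faces add cyclically adjacent entries, degeneracies insert zeros, and the cyclic operator rotates the list. These are exactly the structure maps on the tensors $x^{a_0} \otimes \cdots \otimes x^{a_q}$. The Hochschild and cyclic homology of a linearized cyclic set are the ordinary and $S^1$-equivariant homology of its realization \cite[Section 7.2]{loday}. Grading by Hochschild degree, we obtain
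\begin{equation} \label{realizationeqn}
HH(w) \cong \widetilde{H}_*(Z_w), \qquad HC(w) \cong \widetilde{H}_*^{S^1}(Z_w).
\end{equation}

\begin{proof}[Proof of Lemma \ref{paritylemma}]
Let $C_2 \subset S^1$ be generated by the half-turn, and let $F$ be its fixed set in $Z = Z_w$. A multiset is fixed when antipodal points have equal multiplicities. If $w$ is odd, $F$ is therefore the base point. If $w$ is even, passing to $S^1/C_2$ identifies $F$ with $Z_{w/2}$, and $w/2$ is again essential. By Lemma \ref{hhlemma} and (\ref{realizationeqn}),
$$\widetilde{H}_*(F) \neq 0 \quad \text{if and only if} \quad w \text{ is even.}$$

Subdividing the circle into two edges makes $Z$ a finite $C_2$-CW complex. The action is free outside $F$, so $H_j^{C_2}(Z, F) = H_j(Z/C_2, F) = 0$ for $j > \dim Z$. Thus, in all large degrees,
$$\widetilde{H}_*^{C_2}(Z) \cong \widetilde{H}_*^{C_2}(F) \cong \widetilde{H}_*(F) \otimes H_*(\R P^\infty).$$
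The circle bundle $Z_{hC_2} \to Z_{hS^1}$ has Euler class $2u = 0$, so its Gysin sequence gives
$$\widetilde{H}_j^{C_2}(Z) \cong \widetilde{H}_j^{S^1}(Z) \oplus \widetilde{H}_{j-1}^{S^1}(Z).$$
Hence $HC(w) \cong \widetilde{H}_*^{S^1}(Z)$ is nonzero in infinitely many degrees if and only if $w$ is even. By Lemma \ref{collapselemma}, it is nonzero in infinitely many degrees if and only if $B$ vanishes on $HH(w)$.
\end{proof}

\end{document}
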